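\documentclass{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{maintheorem}{Theorem \ref{th:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\BS}{\mathrm{BS}}
\newcommand{\TCF}{\text{-}\mathrm{TCF}}

\title{A Short Proof that Baumslag--Solitar Subgroups\\ Rule Out Model Companions for Fields with Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
  Yanagawa proved that fields with an action of a group \(G\) have no model companion whenever \(G\) contains a Baumslag--Solitar group.
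  We give a short proof of this theorem.
  We write down one system of difference equations, without parameters, that is solvable in characteristic zero and unsolvable in every positive characteristic.
  An ultraproduct over the primes then shows that the existentially closed \(G\)-fields do not form an elementary class.
\end{abstract}

\section{Introduction}

Fields with one automorphism have a model companion, the theory \(\mathrm{ACFA}\) \cite{Macintyre,CH}.
By a theorem of Hrushovski, fields with two commuting automorphisms have none; see Kikyo's account \cite{Kikyo} or Chatzidakis's variant \cite[\S1.11]{Chatzidakis}, which is recalled in \cite[\S3]{BKPAC}.
For a group \(G\), write \(G\TCF\) for the model companion of the theory of fields with a \(G\)-action, if there is one.
Beyarslan and Kowalski showed that it fails to exist for many finitely generated groups \cite{BKRare}, and they conjectured that it never exists when \(\Z^2\leq G\) \cite[Conjecture~6.6]{BKTorsion}.

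Hrushovski's argument does not give the conjecture directly.
It needs \(\Z^2\) to move a root of unity, and such an action may not extend to \(G\).
Yanagawa \cite{Yanagawa} overcame this difficulty, and did so for all the Baumslag--Solitar groups
\[
  \BS(m,n):=\langle a,b\mid ba^mb^{-1}=a^n\rangle,\quad mn\neq0,
\]
of which \(\Z^2=\BS(1,1)\) is the first.

\begin{maintheorem}[Yanagawa {\cite[Theorem~7.2]{Yanagawa}}]
  Let \(m,n\) be non-zero integers and let \(G\) be a group with a subgroup isomorphic to \(\BS(m,n)\).
  Then \(G\TCF\) does not exist.
\end{maintheorem}

The proof in \cite{Yanagawa} works with an infinite partial type in three parameters.
It uses several cocycles to realize the finite parts of this type, and induced actions on regular extensions to solve equations over a realization of the whole type.
It also has to treat certain quotients of Baumslag--Solitar groups.

We replace the partial type by a single sentence.
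For commuting automorphisms \(\sigma,\tau\), it says in essence that the system
\[
  \sigma(x)=x+1,\quad xu^2=x+1,\quad \tau(u)=-u
\]
has a solution.
In characteristic \(p>2\) there is none: the product \(u\,\sigma(u)\cdots\sigma^{p-1}(u)\) has square \((x+p)/x=1\), and yet \(\tau\) changes its sign.
In characteristic zero, \(u=\sqrt{x+1}/\sqrt{x}\) is a solution for a suitable action.
So an ultraproduct of existentially closed fields of increasing characteristic is not existentially closed.

Two changes account for the shorter proof.
First, we let the characteristic vary.
The equation \(\sigma(x)=x+1\) then supplies both the finite and the infinite orbits, so no parameters are needed, and all constructions take place over an algebraically closed field with trivial action.
Second, our unknown is a quotient of two radicals.
The Baumslag--Solitar relation then has to hold on the radicals only up to a common scalar, and this lets the group fix the roots of unity without any auxiliary elements.

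The rest of the strategy comes from earlier work.
The contrast between finite and infinite orbits, and the use of radicals along an orbit twisted by roots of unity, go back to Hrushovski's argument and underlie \cite{Chatzidakis,Yanagawa}.
A quotient of two linear factors also occurs in a formula used for PAC fields in \cite[\S4]{BKPAC}.
The tensor construction of Lemma~\ref{lem:induction} is Hrushovski's \cite[Proposition~2.2]{BKTorsion}.
Replacing the stable letter by a power, so that roots of unity can be fixed, is an idea of \cite{Yanagawa}.

Section~\ref{sec:prelim} fixes terminology and extends actions from a subgroup.
Section~\ref{sec:realization} states the equations and solves them in characteristic zero, and Section~\ref{sec:obstruction} shows that they are unsolvable in positive characteristic.
The theorem is proved in Section~\ref{sec:overgroups}.
Section~\ref{sec:fixed}, which is not needed for the theorem, shows that the same equations also work when the characteristic is prescribed.

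\section{Preliminaries}\label{sec:prelim}

\subsection{Terminology and standard facts}

A \emph{\(G\)-field} is a field on which \(G\) acts by automorphisms, viewed in the language of rings with one function symbol for each element of \(G\).
We call it a \(G\)-field \emph{over} \(C\) if it contains \(C\) as a subfield fixed pointwise by \(G\).
The theory of \(G\)-fields is inductive.
Hence, if \(G\TCF\) exists, its models are exactly the existentially closed \(G\)-fields, and every \(G\)-field embeds in one of them \cite[\S3.5]{CK}.

We use two textbook facts about fields.
\begin{enumerate}[label=\textup{(F\arabic*)}]
  \item\label{f:tensor} A tensor product of field extensions of an algebraically closed field \(C\), taken over \(C\), is a domain \cite[Chapter~V, \S17]{Bourbaki}.
  \item\label{f:kummer} Let \(q\) be a prime and let \(F\) be a field containing a primitive \(q\)-th root of unity.
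        If the classes of \(f_i\in F^\times\), \(i\in I\), are linearly independent in the \(\F_q\)-vector space \(F^\times/F^{\times q}\), then \(F[Y_i:i\in I]/(Y_i^q-f_i:i\in I)\) is a field.
        This is Kummer theory \cite[Theorem~5.30]{Milne}.
\end{enumerate}
In both statements, the case of an infinite family follows from the finite case by taking a directed union.
Valuations show that the independence in \ref{f:kummer} holds for distinct monic linear polynomials in a rational function field.

\subsection{Extending actions from a subgroup}

\begin{lemma}\label{lem:induction}
  Let \(C\) be an algebraically closed field and let \(\Gamma\leq G\).
  If \(K\) is a \(G\)-field over \(C\) and \(L\) is a \(\Gamma\)-field over \(C\), then \(L\) embeds, as a \(\Gamma\)-field over \(C\), in a \(G\)-field extension of \(K\).
\end{lemma}

\begin{proof}
  Let \(S\ni1\) be a set of representatives for \(G/\Gamma\).
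  For \(s\in S\), let \(L_s=\{[z]_s:z\in L\}\) be a copy of the \(C\)-algebra \(L\).
  By \ref{f:tensor}, the ring
  \[
    R:=K\otimes_C\bigotimes_{s\in S}L_s
  \]
  is a domain.
  Let \(g\in G\) act on \(K\) as given, and on the other factors by
  \[
    g[z]_s:=[h(z)]_{s'},\quad\text{where } gs=s'h,\ s'\in S,\ h\in\Gamma.
  \]
  If also \(g's'=s''h'\), then \(g'gs=s''h'h\), so this defines an action of \(G\) on \(R\), and hence on its fraction field.
  Since \(h[z]_1=[h(z)]_1\) for \(h\in\Gamma\), the map \(z\mapsto[z]_1\) is the required embedding.
\end{proof}

\section{The Realization Construction}\label{sec:realization}

In this section and the next, fix an integer \(k\geq1\) and a prime \(q\) dividing \(k-1\); for \(k=1\), any prime will do.
Put
\[
  \Gamma:=\BS(1,k)=\langle\sigma,\tau\mid\tau\sigma=\sigma^k\tau\rangle.
\]

\subsection{The realization problem}

\begin{definition}
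  Let \(\psi(\zeta,x,u)\) be the conjunction of
  \begin{gather}
    \zeta^q=1,\quad \zeta\neq1,\quad \sigma(\zeta)=\tau(\zeta)=\zeta,\label{eq:root}\\
    x\neq0,\quad xu^q=\sigma(x),\label{eq:radical}\\
    \tau(u)=\zeta\,u\,\sigma(u)\cdots\sigma^{k-1}(u),\label{eq:twist}
  \end{gather}
  and let \(\Phi\) be the existential sentence
  \[
    \exists\zeta\,\exists x\,\exists u\,\bigl(\psi(\zeta,x,u)\wedge\sigma(x)=x+1\bigr).
  \]
\end{definition}

\subsection{Realization in characteristic zero}

\begin{proposition}\label{prop:realization}
  If \(C\) is an algebraically closed field of characteristic zero, then some \(\Gamma\)-field over \(C\) satisfies \(\Phi\).
\end{proposition}

\begin{proof}
  Choose a primitive \(q\)-th root of unity \(\zeta\in C\), and \(\kappa\in C\) with \(\kappa^q=1/k\).
  Let \(x\) be transcendental over \(C\).
  The polynomials \(x+a\), \(a\in\Q\), are distinct, so by \ref{f:kummer}
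  \[
    E:=C(x)[Y_a:a\in\Q]\big/(Y_a^q-x-a:a\in\Q)
  \]
  is a field.
  Write \(y_a\) for the image of \(Y_a\).
  Define \(C\)-automorphisms of \(E\) by
  \begin{align*}
    \sigma(x)&=x+1, & \sigma(y_a)&=y_{a+1},\\
    \tau(x)&=x/k,   & \tau(y_a)&=\kappa\,\zeta^{\lfloor a\rfloor}y_{ka}.
  \end{align*}
  They are well defined because the corresponding automorphisms of \(C(x)[Y_a:a\in\Q]\) permute the polynomials \(Y_a^q-x-a\) up to non-zero constant factors.
  We have \(\tau\sigma(x)=x/k+1=\sigma^k\tau(x)\), while
  \[
    \tau\sigma(y_a)=\kappa\,\zeta^{\lfloor a\rfloor+1}y_{ka+k}=\zeta\cdot\sigma^k\tau(y_a).
  \]
  The extra factor \(\zeta\) does not depend on \(a\).
  Therefore \(\tau\sigma=\sigma^k\tau\) on the subfield
  \[
    L:=C\bigl(x,\ y_a/y_b:a,b\in\Q\bigr).
  \]
  Both \(\sigma\) and \(\tau\) map \(L\) onto itself, so \(L\) is a \(\Gamma\)-field over \(C\).
  Finally, \(u:=y_1/y_0\) satisfies \(xu^q=x+1=\sigma(x)\) and
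  \[
    \tau(u)=\zeta\,\frac{y_k}{y_0}=\zeta\prod_{j=0}^{k-1}\frac{y_{j+1}}{y_j}=\zeta\prod_{j=0}^{k-1}\sigma^j(u).
  \]
  Thus \(\zeta,x,u\) witness \(\Phi\) in \(L\).
\end{proof}

\section{The Obstruction}\label{sec:obstruction}

\begin{proposition}\label{prop:obstruction}
  Suppose that \(\psi(\zeta,x,u)\) holds in a \(\Gamma\)-field and that \(\sigma^N(x)=x\), where \(N\geq1\).
  Then \(q\) divides \(N\).
  In particular, no \(\Gamma\)-field of positive characteristic satisfies \(\Phi\).
\end{proposition}

\begin{proof}
  Put \(P:=\prod_{j=0}^{N-1}\sigma^j(u)\).
  By \eqref{eq:radical}, \(P^q=\sigma^N(x)/x=1\).
  By \eqref{eq:root}, \(P\) is then a power of \(\zeta\), so it is fixed by \(\sigma\) and \(\tau\).
  Also \(P^k=P\), since \(q\mid k-1\).
  Using \(\tau\sigma^j=\sigma^{kj}\tau\) and \eqref{eq:twist}, we get
  \[
    P=\tau(P)=\prod_{j=0}^{N-1}\sigma^{kj}\bigl(\tau(u)\bigr)
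    =\zeta^N\prod_{i=0}^{kN-1}\sigma^i(u)
    =\zeta^N\prod_{l=0}^{k-1}\sigma^{lN}(P)
    =\zeta^NP^k=\zeta^NP.
  \]
  Hence \(\zeta^N=1\), that is, \(q\mid N\).

  In characteristic \(p>0\), the equation \(\sigma(x)=x+1\) gives \(\sigma^p(x)=x\).
  So \(\Phi\) would force \(p=q\), and \eqref{eq:root} has no solution in characteristic \(q\).
\end{proof}

\section{Groups Containing a Baumslag--Solitar Group}\label{sec:overgroups}

The following lemma is standard; see \cite{Levitt} for a general study of embeddings between Baumslag--Solitar groups.

\begin{lemma}\label{lem:subgroup}
  If \(mn\neq0\), then \(\BS(m,n)\) contains a copy of \(\BS(1,k)\) for some perfect square \(k\geq1\).
\end{lemma}

\begin{proof}
  Suppose first that \(|m|=1\) or \(|n|=1\).
  As \(\BS(m,n)\cong\BS(n,m)\cong\BS(-m,-n)\), we may take \(m=1\).
  The group is then \(\Z[1/n]\rtimes\Z\), with \(1\in\Z\) acting as multiplication by \(n\), and its subgroup \(\Z[1/n]\rtimes2\Z\) is isomorphic to \(\BS(1,n^2)\).

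  Now let \(|m|,|n|\geq2\).
  By the normal form theorem for HNN extensions (Britton's lemma \cite[Chapter~IV, \S2]{LS}), \(a\) has infinite order, and a word involving \(b\) is non-trivial unless it has a subword \(ba^jb^{-1}\) with \(m\mid j\) or \(b^{-1}a^jb\) with \(n\mid j\).
  The element \(a^n=(bab^{-1})^m\) commutes with \(d:=bab^{-1}a\).
  For \(i\geq1\) and \(j\in\Z\), the word \(d^ia^{nj}\) has no subword of either kind, so it is non-trivial.
  Hence \(\langle a^n,d\rangle\cong\Z^2=\BS(1,1)\).
\end{proof}

\begin{theorem}\label{th:main}
  Let \(m,n\) be non-zero integers and let \(G\) be a group with a subgroup isomorphic to \(\BS(m,n)\).
  Then \(G\TCF\) does not exist.
\end{theorem}

\begin{proof}
  By Lemma~\ref{lem:subgroup}, \(G\) contains \(\Gamma=\BS(1,k)\) for some \(k\geq1\) with \(k\neq2\).
  Fix a prime \(q\) dividing \(k-1\), and regard \(\Phi\) as a sentence about \(G\)-fields.

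  Assume that \(G\TCF\) exists.
  For each prime \(p\), embed \(\overline{\F}_p\), with the trivial action, in a model \(K_p\) of \(G\TCF\).
  Take a non-principal ultrafilter \(\mathcal U\) on the primes and put
  \[
    K:=\prod_pK_p\big/\mathcal U,\quad C:=\prod_p\overline{\F}_p\big/\mathcal U.
  \]
  By \L o\'s's theorem, \(C\) is algebraically closed of characteristic zero, and \(K\) is a \(G\)-field over \(C\) and a model of \(G\TCF\).
  By Proposition~\ref{prop:realization} and Lemma~\ref{lem:induction}, \(\Phi\) holds in a \(G\)-field extension of \(K\).
  Since \(K\) is existentially closed, \(\Phi\) holds in \(K\), and therefore in some \(K_p\).
  This contradicts Proposition~\ref{prop:obstruction}.
\end{proof}

The case \(m=n=1\) is the conjecture of Beyarslan and Kowalski.

\begin{corollary}[{\cite[Corollary~7.4]{Yanagawa}}]
  No group \(G\) containing \(\Z^2\) admits a theory \(G\TCF\).
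\end{corollary}

For the applications to \(\Q^2\), Thompson's groups and Higman's group, see \cite[Example~7.5]{Yanagawa}.

\section{A Complement: Prescribed Characteristic}\label{sec:fixed}

The proof of Theorem~\ref{th:main} is now complete.
It uses infinitely many characteristics, whereas the proof in \cite{Yanagawa} stays in characteristic zero.
We show here that \(\psi\) also works in any one characteristic, at the cost of one parameter, which we introduce as in \cite[\S1.11]{Chatzidakis}.

In this section only, we quote the general form of Lemma~\ref{lem:induction}: if \(K\) is an existentially closed \(G\)-field and \(\Gamma\leq G\), then \(K\) is existentially closed in every \(\Gamma\)-field extension that is regular as a field extension \cite[Proposition~2.2]{BKTorsion}.

\begin{proposition}
  Let \(G\) be as in Theorem~\ref{th:main}, and let \(p\) be zero or a prime.
  Then the theory of \(G\)-fields of characteristic \(p\) has no model companion.
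\end{proposition}

\begin{proof}
  Take \(\BS(1,k_0)\leq G\) from Lemma~\ref{lem:subgroup}, and a prime \(q\neq p\) not dividing \(k_0\).
  The subgroup \(\Gamma:=\Z[1/k_0]\rtimes(q-1)\Z\) is isomorphic to \(\BS(1,k)\) with \(k=k_0^{q-1}\equiv1\pmod q\).
  Let \(C\) be an algebraically closed field of characteristic \(p\), let \(\zeta\in C\) be a primitive \(q\)-th root of unity, and put
  \[
    \Phi'(c):\equiv\exists z\,\exists x\,\exists u\,\bigl(\psi(z,x,u)\wedge\sigma(x-c)=x-c\bigr).
  \]

  Assume that a model companion exists.
  For each prime \(N\nmid qk\), the rules \(\sigma(X_j)=X_{j+1}\) and \(\tau(X_j)=X_{kj}\) make \(C(X_j:j\in\Z/N\Z)\) a \(\Gamma\)-field over \(C\).
  By Lemma~\ref{lem:induction}, it embeds in a model \(K_N\) of the companion which is a \(G\)-field over \(C\).
  A witness \(x\) for \(\Phi'(X_0)\) would be fixed by \(\sigma^N\), so \(\Phi'(X_0)\) fails in \(K_N\) by Proposition~\ref{prop:obstruction}.
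  Let \(K\) be a non-principal ultraproduct of the \(K_N\).
  For \(a\in\Z[1/k]\), let \(c_a\in K\) be the class of \((X_{a\bmod N})_N\).
  The \(c_a\) are distinct, \(\sigma(c_a)=c_{a+1}\), \(\tau(c_a)=c_{ka}\), and \(\Phi'(c_0)\) fails in \(K\).

  Adjoin to \(K\) a transcendental \(t\) fixed by \(\Gamma\), and then elements \(y_a\) with \(y_a^q=t+c_a\) for \(a\in\Z[1/k]\).
  Since \ref{f:kummer} applies over both \(K(t)\) and \(\overline K(t)\), we obtain a regular field extension of \(K\), to which \(\sigma\) and \(\tau\) extend by
  \[
    \sigma(y_a)=y_{a+1},\quad \tau(y_a)=\zeta^{\lfloor a\rfloor}y_{ka}.
  \]
  Again \(\tau\sigma(y_a)=\zeta\cdot\sigma^k\tau(y_a)\), so the subfield generated over \(K(t)\) by the \(y_a/y_b\) is a regular \(\Gamma\)-field extension of \(K\).
  As in Proposition~\ref{prop:realization}, the elements \(\zeta\), \(x=t+c_0\) and \(u=y_1/y_0\) witness \(\Phi'(c_0)\) there.
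  Since \(K\) is an existentially closed \(G\)-field, the quoted result gives \(\Phi'(c_0)\) in \(K\), a contradiction.
\end{proof}

\end{document}
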